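\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A Short Proof of the $\Delta$-Conjecture for CIS $d$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gurvich's $\Delta$-conjecture, first established by Liu and Tang in 2026: if an edge-colored complete graph has a rainbow triangle, then one can select a maximal stable set in the graph of each color so that no vertex lies in all the selected sets. The proof rests on the observation that, in a smallest counterexample, each vertex of a rainbow triangle sees only two colors. It treats any number of colors directly, without the reduction to three colors on which the original proof relies.
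\end{abstract}

\subjclass[2020]{Primary 05C15; Secondary 05C69}
\keywords{CIS graph, Gallai coloring, rainbow triangle, $\Delta$-conjecture}

\maketitle

\section{Introduction}

Graphs in this note are finite and simple. A set of vertices is \emph{stable} if it spans no edge, and a stable set is \emph{maximal} if no other stable set contains it.

A \emph{CIS graph} is one in which no maximal clique is disjoint from a maximal stable set. Andrade, Boros, and Gurvich \cite{ABG} survey these graphs. Among the main results about them are the proof of a conjecture of Chv\'atal \cite{DLZ,ABG} and the recent theorem of Tao, Yang, and Zang \cite{TYZ} that their recognition is $\mathsf{coNP}$-complete.

Our subject is the version with several colors. A \emph{$d$-graph} $\cG=(V;\varphi)$ consists of a finite set $V$ and an arbitrary map
\[
  \varphi:\binom V2\longrightarrow[d]=\{1,\ldots,d\}.
\]
Its $i$-th \emph{chromatic component} $G_i$ is the graph with vertex set $V$ and edge set $\varphi^{-1}(i)$. One calls $\cG$ \emph{CIS} if $S_1,\ldots,S_d$ have a common vertex whenever each $S_i$ is a maximal stable set of $G_i$. A triangle with three different edge colors is \emph{rainbow}, and a $d$-graph without such triangles is \emph{Gallai}; see \cite{Gallai,GS}.

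The $\Delta$-conjecture, from Gurvich's thesis of 1978 \cite{Gurvich}, asserts that CIS $d$-graphs are Gallai. A reduction to $d=3$ by merging colors is credited to Gol'berg; see \cite[Section~3.10]{GN} for the history. The conjecture was settled by Liu and Tang, in the form below.

\begin{theorem}[Liu and Tang {\cite[Theorem~1.2]{LT}}]\label{thm:main}
Every $d$-graph $\cG$ with a rainbow triangle admits maximal stable sets $S_1,\ldots,S_d$ of $G_1,\ldots,G_d$, respectively, with
\[
  S_1\cap\cdots\cap S_d=\varnothing.
\]
\end{theorem}

Liu and Tang deduce that a $d$-graph is CIS exactly when it is Gallai and has CIS chromatic components. Gurvich and Naumova \cite{GNcirc} have since applied the theorem to circulants.

The proof in \cite{LT}, the only earlier one we know of, has three parts. A restriction lemma lifts maximal stable sets from certain induced subgraphs. An induction then handles three colors. Finally, a projection lemma lifts maximal stable sets a second time, from three merged colors to $d$ colors.

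We keep two ideas from that proof. One is to delete the neighbors of a vertex in a single color, which is due to Liu and Tang. The other is the ``settling'' configuration, a rainbow triangle with two further vertices, which they take from \cite[Section~4.2]{ABG}.

What is new is Lemma~\ref{lem:two}. Liu and Tang delete a neighborhood only after the settling configuration has been built, and they need $d=3$ to build it. Applying the deletion at the outset, to the vertices of every rainbow triangle, shows that in a smallest counterexample these vertices see just two colors. This one fact forces the settling configuration for arbitrary $d$ and also rules it out. Color merging and the projection lemma are therefore unnecessary, as are the base case and the cyclic relabeling in \cite{LT}. In addition, we work with neighborhoods of stable sets that need not be maximal, in the spirit of the familiar domination test for a clique to miss a maximal stable set (used, for example, in \cite{Huj}). The lifting of maximal stable sets in the restriction lemma is then replaced by adding one vertex to one set.

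Section~\ref{sec:two} proves the lemma and Section~\ref{sec:proof} derives the theorem. Neither uses any outside result.

\section{The two-color lemma}\label{sec:two}

Let $N_i(u)$ be the set of neighbors of $u$ in $G_i$. A vertex $u$ \emph{sees} color $i$ if $N_i(u)\neq\varnothing$. A \emph{cover} of $\cG$ is a tuple $(Z_1,\ldots,Z_d)$, where $Z_i$ is a possibly empty stable set of $G_i$, such that
\[
  V=\bigcup_{i=1}^d\ \bigcup_{z\in Z_i}N_i(z).
\]
Given a cover, enlarge each $Z_i$ to a maximal stable set $S_i$ of $G_i$. Every vertex has, for some $i$, a $G_i$-neighbor in $S_i$, and so lies outside $S_i$. Theorem~\ref{thm:main} thus follows once we show that every $d$-graph with a rainbow triangle has a cover.

\begin{lemma}\label{lem:two}
Suppose that $\cG$ has a rainbow triangle but no cover, and has the fewest vertices among such $d$-graphs. Then each vertex of each rainbow triangle of $\cG$ sees only two colors.
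\end{lemma}

\begin{proof}
Let $uvw$ be rainbow, and suppose that $u$ sees a color $r\notin\{\varphi(uv),\varphi(uw)\}$. Deleting $N_r(u)$ leaves a smaller $d$-graph that still contains $uvw$, and hence has a cover $(Z_1,\ldots,Z_d)$. Add $u$ to $Z_r$. This set stays stable in $G_r$, since all of $N_r(u)$ was deleted, and the deleted vertices are now covered by $u$. So $\cG$ has a cover, a contradiction.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $d$-graph with a rainbow triangle has no cover, take $\cG$ as in Lemma~\ref{lem:two}. Name the colors so that it has a triangle $abc$ with $\varphi(ab)=1$, $\varphi(bc)=2$, and $\varphi(ca)=3$. By the lemma, $a$ sees only the colors $1,3$, while $b$ sees only $1,2$ and $c$ sees only $2,3$.

Neither $(\{b\},\{c\},\{a\},\varnothing,\ldots,\varnothing)$ nor $(\{a\},\{b\},\{c\},\varnothing,\ldots,\varnothing)$ is a cover, so there are vertices
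\[
  x\notin N_1(b)\cup N_2(c)\cup N_3(a),
  \qquad
  y\notin N_1(a)\cup N_2(b)\cup N_3(c).
\]
Both unions contain $a,b,c$, so $x$ and $y$ lie outside the triangle. For each edge from $x$ or $y$ to the triangle, one of the two possible colors is excluded. The colors are therefore
\[
  \begin{array}{c|ccc}
    \varphi & a & b & c\\ \hline
    x & 1 & 2 & 3\\
    y & 3 & 1 & 2
  \end{array}
\]
and in particular $x\neq y$. No color occurs in all three columns, so $\varphi(xy)$ is missing from the column of some $v\in\{a,b,c\}$. Then $xyv$ is a rainbow triangle. But $x$ sees three colors, contrary to Lemma~\ref{lem:two}.
\end{proof}

\section*{Statement on AI usage}
The argument and text of this note were produced by Claude, an AI system, working from \cite{LT}. The authors of that paper were not involved.

\end{document}
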